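\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\nn}[1]{\|#1\|_n}
\newcommand{\ip}[2]{\langle #1,#2\rangle_n}
\DeclareMathOperator*{\argmin}{argmin}

\title{The Lasso overtakes Slope: adaptive oracle bounds\\ with exact constant under the compatibility condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the compatibility condition suffices to attain the minimax prediction rate of sparse linear regression, adaptively and in polynomial time. Let $d=s/\phi^2$, where $\phi$ is the compatibility constant of a support of size $s$. For every normalized design and sub-Gaussian noise, a Lasso estimator tuned by a penalized residual sum of squares satisfies a sharp oracle inequality with remainder of order $\sigma^2d\log(p/d)/n$. It uses neither $s$ nor $\phi$, and it is also rate optimal in the $\ell_q$ norms, $1\le q\le2$, under the restricted eigenvalue condition. For Gaussian noise, an aggregate of Lasso estimators has remainder $(2+o(1))\sigma^2d\log(p/d)/n$, with $\phi$ computed on the cone of constant one. The factor $2$ is minimax. For the Lasso, neither the dependence on $d$ nor the cone constant can be improved. Finally, we show that Slope has no such guarantee: its risk can be of order $\sigma^2p/n$ on designs whose restricted eigenvalue tends to one.
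\end{abstract}

\section{Introduction}

How little must one assume, and know, to reach the minimax risk of sparse linear regression in polynomial time? For $s$-sparse vectors in $\R^p$ this risk is of order $(s/n)\log(p/s)$. The classical analysis of the Lasso needs only the compatibility condition \cite{GB}, but gives the rate $(s/n)\log p$. Bellec, Lecu\'e and Tsybakov \cite{BLT} proved the optimal rate under stronger requirements. Their Lasso bounds use a restricted eigenvalue in the $\ell_2$ norm, uniform over supports. Their adaptive Lasso is studied in the well-specified model and takes a lower bound on this eigenvalue as an input. The Slope estimator \cite{Slope} needs no such input, but their theorem for it assumes the more demanding Weighted Restricted Eigenvalue ($WRE$) condition.

Other work has mostly addressed the constants and the noise level. The exact asymptotic risk $2\sigma^2(s/n)\log(p/s)$ was obtained for isotropic Gaussian designs in \cite{SC,GGWM}. For known $s$, it is attained by the Lasso under a restricted eigenvalue condition \cite{Bnoise} and by iterative hard thresholding under restricted isometry \cite{Nd}. Penalty levels close to $\sigma\sqrt{2\log(p/s)/n}$ are also studied in \cite{SZ}, and their sorted versions in \cite{FZ}. The rates of \cite{BLT} are extended to unknown $\sigma$ in \cite{Der}. Instance-wise rates for Gaussian designs with diagonal covariance appear in \cite{LS}. To our knowledge, every previous fast-rate bound for these methods with the factor $\log(p/s)$ relies on an $\ell_2$ condition on the design or on its randomness.

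In this paper, we remove the $\ell_2$ condition and the prior knowledge of design constants, and we obtain the exact constant at the same time. For Gaussian noise, Corollary~\ref{cor:end} provides a polynomial time estimator $\bar\beta$, depending only on the data and on $\sigma$, such that
\begin{equation}\label{eq:intro}
\E\nn{X\bar\beta-f}^2\le \nn{X\beta-f}^2+(2+o(1))\frac{\sigma^2d}{n}\log\frac{ep}{d},\qquad d=\frac{s}{\phi^2},
\end{equation}
for every normalized design $X$, every mean $f$ and every $\beta\neq0$ with $d\le p$. Here $s$ and $\phi$ are the size and the compatibility constant of the support of $\beta$, the cone constant is one, and $o(1)\to0$ uniformly as $p/d\to\infty$. For sub-Gaussian noise and any cone constant larger than one, Theorem~\ref{th:main} gives a bound of the same form for a single Lasso with a data-driven tuning parameter, together with estimation bounds.

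We also obtain the following results.
\begin{itemize}
\item An exponential inequality for the stochastic error of the Lasso, valid for all designs and with the exact threshold.
\item Lower bounds showing that no tuning of the Lasso improves on \eqref{eq:intro} or works with a smaller cone.
\item Counterexamples showing that, in the Slope theorem of \cite{BLT}, $WRE$ cannot be replaced by the restricted eigenvalue condition, and that Slope is not minimax in $\ell_1$ even under $WRE$.
\end{itemize}

\section{Statement of the problem and organization of the paper}

We observe $y=f+\xi$ with unknown deterministic $f\in\R^n$. Set $\ip{v}{w}=v^Tw/n$ and $\nn{v}^2=\ip vv$. The design $X\in\R^{n\times p}$ is deterministic, and its columns satisfy $\nn{Xe_j}\le1$. The noise is sub-Gaussian:
\begin{equation}\label{eq:sg}
\E\exp(v^T\xi)\le\exp(\sigma^2|v|_2^2/2),\qquad v\in\R^n .
\end{equation}
Its components may be dependent. By Gaussian noise we mean $\xi\sim\mathcal N(0,\sigma^2I)$. The Lasso with tuning parameter $\lambda>0$ is any
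\[
\hat\beta_\lambda\in\argmin_{\beta\in\R^p}F_\lambda(\beta),\qquad F_\lambda(\beta)=\nn{y-X\beta}^2+2\lambda|\beta|_1 .
\]

Section~\ref{sec:noise} bounds the stochastic error. Section~\ref{sec:fixed} treats a fixed $\lambda$, and Section~\ref{sec:adapt} a data-driven one. Section~\ref{sec:end} reaches the cone constant one. Sections~\ref{sec:lower} and~\ref{sec:slope} contain the lower bounds for the Lasso and for Slope. The level $\sigma$ is known except in Section~\ref{sec:sigma}. Proofs are deferred to the Appendix.

\section*{Notation and preliminaries}

We write $|\cdot|_q$ for the $\ell_q$ norm, $B_0(s)$ for the set of $s$-sparse vectors, $u_S$ for the restriction of $u$ to $S$, and $u_1^\sharp\ge\dots\ge u_p^\sharp$ for the ordered values $|u_j|$. Throughout, $S\subseteq\{1,\dots,p\}$ is nonempty and $s=|S|$. For $m\in[1,p]$ and $d\ge1$, set
\[
\sigma_n=\frac{\sigma}{\sqrt n},\qquad x_m=\sqrt{2\log\frac{ep}{m}},\qquad h(d)=\log\frac{2ep}{\min(d,p)},\qquad \cM=\{1,2,4,\dots\}\cap[1,p].
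\]
For $c>0$, the \emph{effective sparsity} $d(S,c)\in[0,\infty]$ is the smallest $d$ such that
\[
|u_S|_1\le\sqrt d\,\nn{Xu}\qquad\text{whenever}\qquad |u_{S^c}|_1\le c|u_S|_1 .
\]
Thus $d(S,c)=s/\phi^2$, where $\phi$ is the compatibility constant \cite{GB}. Every finite $d\ge d(S,c)$ satisfies
\begin{equation}\label{eq:comp}
|u_S|_1\le\sqrt d\,\nn{Xu}+|u_{S^c}|_1/c,\qquad u\in\R^p .
\end{equation}

The $RE$ constant $\kappa(s,c)$ and the Strong $RE$ constant $\theta(s,c)$ of \cite{BLT} are the infima of $\nn{Xu}/|u|_2$ over the nonzero vectors of the cones
\[
\Big\{|u|_1\le(1+c)\sum_{j\le s}u_j^\sharp\Big\}\qquad\text{and}\qquad\big\{|u|_1\le(1+c)\sqrt s\,|u|_2\big\},
\]
respectively. The first cone is contained in the second, and also in the $WRE$ cone with the same parameters. We have
\begin{equation}\label{eq:chain}
s\le d(S,c)\le s/\kappa^2(s,c)\le s/\theta^2(s,c),
\end{equation}
where the first inequality is obtained by taking random signs on $S$. Compatibility is strictly weaker than $RE$. For instance, duplicating a column outside $S$ does not change $d(S,c)$ but gives $\kappa(s,c)=0$ for $c\ge1$.

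\section{The stochastic error need not be measured in a sorted norm}\label{sec:noise}

Theorem~4.1 of \cite{BLT} bounds $\ip{\xi}{Xu}$ in terms of a sorted $\ell_1$ norm of $u$. The leading $s$ terms of this norm are then bounded through $|u|_2$, which is why an $\ell_2$ condition is needed. We work instead with
\[
Z(x)=\sigma_n^{-2}\sup_{u\in\R^p}\Big(\ip{\xi}{Xu}-\tfrac12\nn{Xu}^2-\sigma_nx|u|_1\Big),\qquad x>0 .
\]

\begin{theorem}\label{th:noise}
For every $x>0$ we have $\E e^{Z(x)}\le\coth^p(x^2/4)$. In particular, $\E e^{Z(x_m)}\le e^m$ for all $m\in[1,p]$.
\end{theorem}

For $X=\sqrt nI$, Gaussian noise and $x\ge1$, the mean of $Z(x)$ is of order $px^{-3}e^{-x^2/2}$. Hence the threshold $x_m$ is exact to first order as $p/m\to\infty$.

The proof rounds $u$ at random to a lattice. This form of Maurey's argument is due to Barron and co-authors \cite{BHLL,CB}, who use Kraft-summable weights and obtain penalties of order $\sqrt{\log p}$. We let the sum of the weights grow to $e^m$, which lowers the threshold to $x_m$. For Gaussian noise, a related estimate with larger constants is the localized width bound of \cite{Bwidth}, applied there to $\ell_1$ balls.

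Projecting out the columns in $S$, as in \cite{DHL}, gives the version used below.

\begin{corollary}\label{cor:noise}
For every $S$ and $m\in[1,p]$ there is a random variable $R_m\ge0$, depending only on $\xi,X,\sigma,S$ and $m$, such that
\begin{equation}\label{eq:noise}
\ip{\xi}{Xu}\le\sigma_n\big(x_m|u_{S^c}|_1+R_m\nn{Xu}\big),\qquad u\in\R^p,
\end{equation}
and $\E\exp(R_m^2/6)\le\exp((s+m)/3)$. Consequently, $\E R_m^2\le2s+2m$ and $\Pro(R_m^2>2s+2m+6t)\le e^{-t}$ for all $t>0$.
\end{corollary}

\section{Optimal rates for the Lasso under compatibility}\label{sec:fixed}

For $c>1$ we write $b=(c+1)/(c-1)$. Note that $b\to1$ as $c\to\infty$.

\begin{theorem}\label{th:fixed}
Let $c>1$, $d(S,c)\le d<\infty$, $m\in[1,p]$ and $\lambda\ge b\sigma_nx_m$. Then, for all $f\in\R^n$ and all $\beta$ supported in $S$,
\[
\frac{2\sigma_nx_m}{c}\,|(\hat\beta_\lambda)_{S^c}|_1+\nn{X\hat\beta_\lambda-f}^2\le\nn{X\beta-f}^2+\big(\lambda\sqrt d+\sigma_nR_m\big)^2 .
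\]
\end{theorem}

The choice $m=s$ gives the prediction rate of \cite[Theorem~4.2]{BLT}, with compatibility in place of the Strong $RE$ condition. If $d\le p$, the choice $m=d$ and $\lambda=b\sigma_nx_d$ is better. The expected remainder is then $(2b^2+o(1))\sigma_n^2d\log(p/d)$ as $p/d\to\infty$, so the compatibility constant also enters the logarithm.

\section{Adaptation to sparsity and to the design}\label{sec:adapt}

In Theorem~\ref{th:fixed}, the unknown $d$ multiplies only the bias term. The dependence of the stochastic term on $m$ is bounded in the same way for all designs. This suggests choosing $m$ by a criterion of the type studied in \cite{BM}, with a deterministic penalty. Fix $c>1$, let $\lambda(m)=b\sigma_nx_m$, and define
\begin{equation}\label{eq:rule}
\hat m\in\argmin_{m\in\cM}\Big(\nn{y-X\hat\beta_{\lambda(m)}}^2+320c^3\sigma_n^2m\Big),\qquad\tilde\beta=\hat\beta_{\lambda(\hat m)} .
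\end{equation}
This requires at most $1+\log_2p$ Lasso fits. The user selects the cone constant $c$, but no quantity related to $S$ or $X$. The lower-order constants have not been optimized.

\begin{theorem}\label{th:main}
Let $c>1$, $d(S,c)\le d<\infty$ and $h=h(d)$. There is a random variable $W\ge0$, with $\Pro(W>t)\le e^{-t}$ for all $t>0$, such that the following holds with
\[
\Psi=b^2\sqrt{2dh}+22\sqrt{c^3d}+5\sqrt W .
\]
For all $f\in\R^n$ and all $\beta$ supported in $S$,
\begin{equation}\label{eq:soi}
\nn{X\tilde\beta-f}^2\le\nn{X\beta-f}^2+\sigma_n^2\Psi^2 .
\end{equation}
If $f=X\beta^*$ with $\beta^*$ supported in $S$, then $u=\tilde\beta-\beta^*$ satisfies, for every $c_0>0$,
\begin{align}
|u|_1&\le\frac{2c\,\sigma_n\Psi^3}{h\sqrt d},\label{eq:l1}\\
|u|_2&\le\max\Big(\frac{\sigma_n\Psi}{\theta(s,c_0)},\ \frac{|u|_1}{(1+c_0)\sqrt s}\Big),\qquad
|u|_2\le\frac{\sigma_n\Psi+|u|_1/\sqrt s}{\kappa(s,c)} .\label{eq:l2}
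\end{align}
\end{theorem}

The theorem holds at every confidence level with the same estimator. Since $\E\Psi^r\le C(c,r)(dh)^{r/2}$ for all $r>0$, it also controls all moments. Together with \eqref{eq:chain} and interpolation between $\ell_1$ and $\ell_2$, it yields the following corollary.

\begin{corollary}\label{cor:main}
Let $c>1$. There is a constant $C$, depending only on $c$, such that the following holds.
\begin{itemize}
\item[(i)] For all $f$ and all $\beta\ne0$, with $d=d(\operatorname{supp}\beta,c)<\infty$,
\[
\E\nn{X\tilde\beta-f}^2\le\nn{X\beta-f}^2+\sigma_n^2\Big(b^2\sqrt{2d\,h(d)}+C\sqrt d\Big)^2 .
\]
If $f=X\beta$, then also $\E|\tilde\beta-\beta|_1\le C\sigma_nd\sqrt{h(d)}$.
\item[(ii)] If $f=X\beta^*$ with $\beta^*\in B_0(s)$, then for $1\le q\le2$,
\[
\big(\E|\tilde\beta-\beta^*|_q^q\big)^{1/q}\le\frac{C\sigma_ns^{1/q}\sqrt{\log(2ep/s)}}{\max\big(\theta^2(s,c),\,\kappa^3(s,c)\big)} .
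\]
\end{itemize}
\end{corollary}

Compared with the adaptive Lasso of \cite[Section~5]{BLT}, the estimator $\tilde\beta$ needs no lower bound on $\theta$ and no upper bound on $s$, and it covers misspecified models and bounds in expectation. Compared with the Slope theorem \cite[Theorem~6.1]{BLT}, the oracle inequality holds under compatibility instead of $WRE$, and the $\ell_1$ rate is optimal. Section~\ref{sec:slope} shows that Slope has neither property.

\begin{remark}
Suppose that $p/s\to\infty$ and $\theta(s,c_0)\to1$ for each fixed $c_0$. Apply \eqref{eq:soi} and the first bound in \eqref{eq:l2}, and then let $c_0\to\infty$. The maximal squared prediction and $\ell_2$ risks of $\tilde\beta$ on $B_0(s)$ are then at most $(2b^4+o(1))\sigma_n^2s\log(p/s)$. The constant is arbitrarily close to $2$ for large $c$. No upper bound on the sparse eigenvalues is used.
\end{remark}

\section{The cone constant one}\label{sec:end}

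In Theorem~\ref{th:main}, a small cone and a small leading constant compete through $b$. For Gaussian noise this trade-off can be removed. By duality, some Lasso estimator, with $\lambda$ possibly much larger than $\sigma_nx_d$, has remainder $(2+o(1))\sigma_n^2d\log(p/d)$ with $d=d(S,1)$. Duality between constrained and penalized estimators is used in a similar way in \cite{OH}. We mimic this unknown $\lambda$ by sample cloning \cite{Nem} and $Q$-aggregation \cite{DRZ}.

Fix $\eta\in(0,1]$. Draw $\zeta\sim\mathcal N(0,\sigma^2I)$ independently of $y$, and set
\[
y'=y+\sqrt\eta\,\zeta,\qquad y''=y-\zeta/\sqrt\eta,\qquad K=\Big\lceil\frac{\log(2p)}{2\log(1+\eta)}\Big\rceil .
\]
For $k=1,\dots,K$, let $\beta^{(k)}$ be the Lasso computed from $y'$ with $\lambda=(1+\eta)^{k+1/2}\sigma_n$. For a probability vector $\pi$, put $\beta^\pi=\sum_k\pi_k\beta^{(k)}$. Define $\bar\beta=\beta^{\hat\pi}$, where $\hat\pi$ minimizes the convex quadratic function
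\[
Q(\pi)=\nn{y''-X\beta^\pi}^2+\frac12\sum_{k=1}^K\pi_k\nn{X(\beta^{(k)}-\beta^\pi)}^2
\]
over the simplex.

\begin{theorem}\label{th:end}
Let the noise be Gaussian, let $d(S,1)\le d\le p$, and let $\beta$ be supported in $S$. For all $f$ and all $t>0$, with probability at least $1-2e^{-t}$,
\[
\nn{X\bar\beta-f}^2\le\nn{X\beta-f}^2+(1+\eta)^3\sigma_n^2\Big(x_d\sqrt d+\sqrt{4d+6t}\Big)^2+4\Big(1+\frac1\eta\Big)\sigma_n^2(\log K+t).
\]
The expectation of the left-hand side is at most the right-hand side with $t=0$.
\end{theorem}

Take $\eta=(\log(ep))^{-1/2}$. The aggregation cost is then $\sigma_n^2\,O(\sqrt{\log p}\,\log\log p)$ for large $p$, whereas $d\log(ep/d)\ge\log(ep)$. This proves \eqref{eq:intro}.

\begin{corollary}\label{cor:end}
There is a universal bounded function $\delta$, with $\delta(z)\to0$ as $z\to\infty$, such that for Gaussian noise and this choice of $\eta$,
\[
\E\nn{X\bar\beta-f}^2\le\nn{X\beta-f}^2+\big(2+\delta(p/d)\big)\frac{\sigma^2d}{n}\log\frac{ep}{d}
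\]
for all $f$ and all $\beta\ne0$ with $d=d(\operatorname{supp}\beta,1)\le p$.
\end{corollary}

Adaptive estimation is also possible with $c=1$, for any noise satisfying \eqref{eq:sg}. We use a multiscale version of the Dantzig selector \cite{CT}; a different version, based on the sorted norm, appears in \cite{LBB}. Fix $t>0$. Let $\beta^D$ minimize $|\beta|_1$ over all $\beta$ for which there exist $z_m\in\R^n$, $m\in\cM$, such that
\begin{equation}\label{eq:ds}
|X^Tz_m|_\infty/n\le\sigma_nx_m,\qquad\nn{y-X\beta-z_m}\le\sigma_n\sqrt{4m+2t},\qquad m\in\cM .
\end{equation}
This is a second-order cone program.

\begin{theorem}\label{th:ds}
Let $f=X\beta^*$ with $\beta^*$ supported in $S$, and let $d(S,1)\le d<\infty$. Set $\Psi_t=4\sqrt{2d\,h(d)}+2\sqrt{4d+2t}$. With probability at least $1-e^{-t}$, the error $u=\beta^D-\beta^*$ satisfies
\[
\nn{Xu}\le\sigma_n\Psi_t,\qquad|u|_1\le2\sqrt d\,\sigma_n\Psi_t,\qquad|u|_2\le\sigma_n\Psi_t/\kappa(s,1).
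\]
\end{theorem}

With $t=\log(ep)$, the estimator $\beta^D$ attains the rate $\sigma_ns^{1/q}\sqrt{\log(2ep/s)}$ for all $s$ and all $q\in[1,2]$, provided that $\kappa(s,1)$ is bounded away from zero.

\section{Lower bounds}\label{sec:lower}

In this section and the next, the noise is Gaussian. For $X=\sqrt nI$ we have $d(S,c)=s$, and the minimax risk on $B_0(s)$ is $(2+o(1))\sigma_n^2s\log(p/s)$ as $p/s\to\infty$; see \cite[Chapter~8]{Joh}. Hence no estimator satisfies Corollary~\ref{cor:end} with a constant smaller than $2$.

For a fixed $\lambda$, Bellec \cite{Bnoise} showed that a compatibility factor is unavoidable in the risk of the Lasso. The next proposition gives the exact dependence on $d$ and the exact cone constant. It applies to all data-driven choices of $\lambda$.

\begin{proposition}\label{prop:lower}
\begin{itemize}
\item[(i)] Let $1\le s\le d$ and $p/d\to\infty$. There are designs with $d(S,c)=d$ for all $c$, and vectors $\beta^*$ supported in $S$, such that for $f=X\beta^*$ and every $\epsilon>0$,
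\[
\Pro\Big(\inf_{\lambda>0}\nn{X\hat\beta_\lambda-f}^2\ge(2-\epsilon)\sigma_n^2d\log(p/d)\Big)\to1 .
\]
\item[(ii)] Let $p\to\infty$ be odd and let $S=\{1\}$. There are designs with $d(S,c)\le4/(1-c)^2$ for all $c<1$, and vectors $\beta^*$ supported in $S$, such that for $f=X\beta^*$,
\[
\Pro\Big(\inf_{\lambda>0}\nn{X\hat\beta_\lambda-f}^2\ge\sigma_n^2p/4\Big)\to1 .
\]
\end{itemize}
\end{proposition}

These bounds concern the Lasso. We do not prove that the dependence on $d$ is optimal among all polynomial time methods; see \cite{ZWJ} for conditional results in this direction. It also remains open whether the constant $2$ can be attained adaptively at $c=1$ for non-Gaussian noise.

\section{Slope under the restricted eigenvalue condition}\label{sec:slope}

The Slope estimator $\hat\beta^{\rm Sl}$ studied in \cite{BLT} minimizes $\nn{y-X\beta}^2+2|\beta|_*$, where
\[
|\beta|_*=\sum_{j=1}^p\lambda_j\beta_j^\sharp,\qquad\lambda_j=A\sigma_n\sqrt{\log(2p/j)} .
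\]

\begin{theorem}\label{th:slope}
Let $n\ge p+1$, $s\le p/2$ and $H=\log(2p/s)$. Assume that $sH\ge50$, and set $\gamma=(1+50/(sH))^{-1/2}$. There are two designs such that the following holds for every $A>0$, with $f=X\beta^*$ and $u=\hat\beta^{\rm Sl}-\beta^*$.
\begin{itemize}
\item[(i)] The first design satisfies $\theta(k,c_0)\ge\gamma\big(1-5(1+c_0)\sqrt{k/(sH)}\big)$ for all $k$ and $c_0$, and
\[
\sup_{\beta^*\in B_0(s)}\E\min\big(\nn{Xu}^2,|u|_2^2\big)\ge\frac{A^2\sigma^2p}{2n}.
\]
\item[(ii)] The second design satisfies $\nn{Xv}\ge|v|_2/2$ for all $v\in\R^p$, and
\[
\sup_{\beta^*\in B_0(s)}\E|u|_1\ge\frac{A\sigma_n\,s\log(2p/s)}{26}.
\]
\end{itemize}
\end{theorem}

In (i), $\theta(s,c_0)\to1$ for each $c_0$ as $p/s\to\infty$. Yet Slope does no better than ordinary least squares, up to a constant, while $\bar\beta$ has prediction risk at most $(2+o(1))\sigma_n^2s\log(p/s)$. Proposition~8.2 of \cite{BLT} derives $WRE$ from the Strong $RE$ condition of order $\lceil s\log(2ep/s)/\log2\rceil$. Part (i) shows that this logarithmic factor is necessary. In (ii), $WRE$ holds with every cone constant, and Slope misses the minimax $\ell_1$ rate by the factor $\sqrt{\log(2p/s)}$.

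\begin{remark}
Under $WRE$, the exponent $q=1$ is the only exception. Indeed, $u_j^\sharp\le|u|_*/(j\lambda_j)$ and $\lambda_j^2\ge\lambda_s^2/(1+\log_2(j/s))$ for $j\ge s$. Hence, for $1<q\le2$,
\[
|u|_q^q\le s^{1-q/2}|u|_2^q+C_qs^{1-q}(|u|_*/\lambda_s)^q .
\]
The bounds on $|u|_2$ and $|u|_*$ in \cite[Theorem~6.1]{BLT} therefore give the optimal $\ell_q$ rate.
\end{remark}

\section{Extension to an unknown noise level}\label{sec:sigma}

The proof of Theorem~\ref{th:main} uses the noise only through \eqref{eq:noise}, which remains true when $\sigma$ is increased. So if $\sigma$ is replaced by a statistic $\hat\sigma$ throughout \eqref{eq:rule}, then the theorem holds with $\hat\sigma$ in place of $\sigma$ on the event $\{\hat\sigma\ge\sigma\}$. One square-root Lasso \cite{BCW} provides such a statistic, with no additional design condition.

\begin{proposition}\label{prop:sigma}
For every $c>1$ and $\epsilon\in(0,1)$ there is $a=a(c,\epsilon)>0$ with the following property. Let the noise be Gaussian and $f=X\beta^*$, with $\beta^*$ supported in $S$. Assume that $d=d(S,c)$ satisfies $d\,h(d)\le an$. Set $m=\min(an,p)$ and
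\[
\check\beta\in\argmin_\beta\Big(\nn{y-X\beta}+\frac{4bx_m}{\sqrt n}|\beta|_1\Big),\qquad\hat\sigma=\Big(1+\frac\epsilon2\Big)\nn{y-X\check\beta}.
\]
Then $\Pro\big(\sigma\le\hat\sigma\le(1+\epsilon)\sigma\big)\ge1-3e^{-an}$.
\end{proposition}

\appendix

\section{Preliminaries for the proofs}

By scaling, we assume in all proofs that $\sigma_n=1$. Then \eqref{eq:sg} reads
\begin{equation}\label{eq:sg1}
\E\exp\big(\ip\xi v-\tfrac12\nn v^2\big)\le1,\qquad v\in\R^n .
\end{equation}
The function $v\mapsto F_\lambda(v)-\nn{X(v-\hat\beta_\lambda)}^2$ is convex and has the same subdifferential as $F_\lambda$ at $\hat\beta_\lambda$. It is therefore minimal at $\hat\beta_\lambda$, that is,
\begin{equation}\label{eq:sc}
F_\lambda(v)\ge F_\lambda(\hat\beta_\lambda)+\nn{X(v-\hat\beta_\lambda)}^2,\qquad v\in\R^p .
\end{equation}
For $\beta$ supported in $S$, write
\[
\Delta(u)=\nn{X(\beta+u)-f}^2-\nn{X\beta-f}^2,\qquad T(v)=\nn{y-Xv}^2 .
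\]
Then, for all $u$,
\begin{equation}\label{eq:id}
T(\beta+u)-T(\beta)=\Delta(u)-2\ip\xi{Xu},\qquad|\beta|_1-|\beta+u|_1\le|u_S|_1-|u_{S^c}|_1 .
\end{equation}

\section{Bound on the stochastic error}

\begin{proof}[Proof of Theorem~\ref{th:noise}]
Fix $\xi$ and $u$. Round each $u_j$ at random, independently and without bias, to one of its neighbours in $x\mathbb Z$, and call the result $U_j$. Let $\E'$ denote the expectation over this rounding. The variable $U_j$ never has the sign opposite to $u_j$, so $\E'|U_j|=|u_j|$. If $\alpha_j$ is the fractional part of $|u_j|/x$, then $U_j$ has variance $x^2\alpha_j(1-\alpha_j)\le x|u_j|$. By independence and the normalization of the columns,
\[
\E'\nn{XU}^2\le\nn{Xu}^2+x|u|_1 .
\]
It follows that
\[
\ip\xi{Xu}-\tfrac12\nn{Xu}^2-x|u|_1\le\E'\Big[\ip\xi{XU}-\tfrac12\nn{XU}^2-\tfrac x2|U|_1\Big].
\]
Since $U\in x\mathbb Z^p$, we obtain
\[
e^{Z(x)}\le\sum_{k\in\mathbb Z^p}e^{-x^2|k|_1/2}\exp\Big(\ip\xi{xXk}-\tfrac12\nn{xXk}^2\Big).
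\]
Put $\alpha=e^{-x^2/2}$. By \eqref{eq:sg1}, the expectation of the right-hand side is at most
\[
\sum_{k\in\mathbb Z^p}\alpha^{|k|_1}=\Big(\frac{1+\alpha}{1-\alpha}\Big)^p=\coth^p(x^2/4).
\]
For $x=x_m$ we have $\alpha=m/(ep)\le1/e$, and so $\log\frac{1+\alpha}{1-\alpha}\le\frac{2\alpha}{1-\alpha^2}\le e\alpha=m/p$.
\end{proof}

We record a geometric form of $Z(x)$. Let $\hat u$ minimize $\nn{\xi-Xu}^2+2x|u|_1$, and set $z=\xi-X\hat u$. The optimality conditions are $|X^Tz|_\infty/n\le x$ and $\ip z{X\hat u}=x|\hat u|_1$. Hence $Z(x)=\nn{X\hat u}^2/2$, and
\begin{equation}\label{eq:geo}
|X^Tz|_\infty/n\le x,\qquad\nn{\xi-z}=\sqrt{2Z(x)} .
\end{equation}
In particular, $\ip\xi{Xu}\le x|u|_1+\sqrt{2Z(x)}\,\nn{Xu}$ for all $u$.

\begin{proof}[Proof of Corollary~\ref{cor:noise}]
Let $P$ be the orthogonal projection onto the span of the columns indexed by $S$. The design $(I-P)X$ is normalized; let $Z'$ be its variable $Z(x_m)$. Since $(I-P)Xu=(I-P)Xu_{S^c}$, the last inequality gives
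\[
\ip\xi{Xu}\le\nn{P\xi}\nn{PXu}+x_m|u_{S^c}|_1+\sqrt{2Z'}\,\nn{(I-P)Xu}.
\]
By the Cauchy--Schwarz inequality, \eqref{eq:noise} holds with $R_m^2=\nn{P\xi}^2+2Z'$. For an independent $g\sim\mathcal N(0,I)$, condition \eqref{eq:sg} yields
\[
\E e^{\nn{P\xi}^2/4}=\E e^{g^TP\xi/\sqrt{2n}}\le\E e^{|Pg|_2^2/4}\le2^{s/2}.
\]
H\"older's inequality now gives $\E e^{R_m^2/6}\le(2^{s/2})^{2/3}(e^m)^{1/3}\le e^{(s+m)/3}$. The remaining claims follow from the Jensen and Markov inequalities.
\end{proof}

\section{Proofs for the Lasso estimator}

\begin{proof}[Proof of Theorem~\ref{th:fixed}]
The assumption $\lambda\ge bx_m$ is equivalent to $\lambda-\lambda/c-x_m\ge x_m/c$. Thus \eqref{eq:comp} and \eqref{eq:noise} imply, for all $u$,
\begin{equation}\label{eq:key}
\ip\xi{Xu}+\lambda\big(|u_S|_1-|u_{S^c}|_1\big)\le(\lambda\sqrt d+R_m)\nn{Xu}-\frac{x_m}c|u_{S^c}|_1 .
\end{equation}
Combining this with \eqref{eq:id}, we get, again for all $u$,
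\begin{equation}\label{eq:key2}
\Delta(u)+\frac{2x_m}c|u_{S^c}|_1\le F_\lambda(\beta+u)-F_\lambda(\beta)+2(\lambda\sqrt d+R_m)\nn{Xu}.
\end{equation}
For $u=\hat\beta_\lambda-\beta$, inequality \eqref{eq:sc} then gives
\begin{equation}\label{eq:key3}
\Delta(u)+\frac{2x_m}c|u_{S^c}|_1\le2(\lambda\sqrt d+R_m)\nn{Xu}-\nn{Xu}^2\le(\lambda\sqrt d+R_m)^2 .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Set $L=320c^3$ and $W=\frac16\max_{m\in\cM}(R_m^2-2s-8m)_+$. By Corollary~\ref{cor:noise}, $\Pro(W>t)\le\sum_{m\ge1}e^{-m-t}\le e^{-t}$. Since $s\le d$,
\begin{equation}\label{eq:R}
R_m^2\le8m+2d+6W,\qquad m\in\cM .
\end{equation}
Let $m_*$ be the largest element of $\cM$ not exceeding $d$. Write $\lambda_*=\lambda(m_*)$ and $\hat\beta_*=\hat\beta_{\lambda_*}$. As $m_*>\min(d,p)/2$, we have $\lambda_*\le b\sqrt{2h}$. Put $u=\tilde\beta-\beta$, $z=\nn{Xu}$ and $\bar m=\max(\hat m,m_*)$.

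If $\Delta(u)<0$, then \eqref{eq:soi} is trivial. We therefore assume that $\Delta(u)\ge0$ and prove that
\begin{equation}\label{eq:goal}
\Delta(u)+\frac{2x_{\bar m}}c|u_{S^c}|_1\le\Psi^2,\qquad\bar m\le\Psi^2/32 .
\end{equation}

\emph{Case $\hat m\le m_*$.} Set $a=\sqrt{Lm_*}$. The rule \eqref{eq:rule} gives $T(\tilde\beta)\le T(\hat\beta_*)+a^2$. The $\ell_1$ norm of the Lasso is nonincreasing in $\lambda$, so $|\tilde\beta|_1\le|\hat\beta_*|_1$. Hence
\[
F_{\lambda_*}(\tilde\beta)\le F_{\lambda_*}(\hat\beta_*)+a^2 .
\]
By \eqref{eq:sc} with $v=\tilde\beta$, we have $\nn{X(\tilde\beta-\hat\beta_*)}\le a$. Applying \eqref{eq:sc} with $v=\beta$ then yields
\[
F_{\lambda_*}(\tilde\beta)-F_{\lambda_*}(\beta)\le a^2-\nn{X(\beta-\hat\beta_*)}^2\le a^2-(z-a)_+^2 .
\]
Let $B=\lambda_*\sqrt d+R_{m_*}$. Inequality \eqref{eq:key2} shows that
\[
\Delta(u)+\frac{2x_{m_*}}c|u_{S^c}|_1\le a^2-(z-a)_+^2+2Bz\le(B+a)^2 .
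\]
By \eqref{eq:R}, $B+a\le b\sqrt{2dh}+\sqrt{10d}+\sqrt{6W}+\sqrt{320c^3d}\le\Psi$. Also $m_*\le d\le\Psi^2/32$. This proves \eqref{eq:goal}.

\emph{Case $\hat m>m_*$.} Now $\hat m\ge2m_*$ and $\lambda(\hat m)\le\lambda_*$. Let $B=\lambda_*\sqrt d+R_{\hat m}$. By \eqref{eq:key3},
\begin{equation}\label{eq:caseB}
\Delta(u)+\frac{2x_{\hat m}}c|u_{S^c}|_1\le2Bz-z^2\le B^2 .
\end{equation}
It remains to bound $\hat m$ and $B$. With $v=\hat\beta_*-\beta$, inequalities \eqref{eq:sc}, \eqref{eq:id} and \eqref{eq:comp} give
\[
T(\hat\beta_*)-T(\beta)\le2\lambda_*\sqrt d\,\nn{Xv}-\nn{Xv}^2\le\lambda_*^2d\le B^2 .
\]
Next, we use \eqref{eq:id}, \eqref{eq:noise}, \eqref{eq:caseB} and $\Delta(u)\ge0$ to obtain
\[
T(\beta)-T(\tilde\beta)\le2x_{\hat m}|u_{S^c}|_1+2R_{\hat m}z\le c(2Bz-z^2)+2cBz\le4cB^2 .
\]
The rule \eqref{eq:rule} therefore implies
\[
L\hat m/2\le L(\hat m-m_*)\le T(\hat\beta_*)-T(\tilde\beta)\le5cB^2,
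\]
that is, $\hat m\le B^2/(32c^2)$. Substituting in \eqref{eq:R} gives
\[
B\le\lambda_*\sqrt d+\sqrt{2d+6W}+\frac B{2c}.
\]
Since $2c/(2c-1)\le\min(2,b)$, we conclude that $B\le b^2\sqrt{2dh}+2\sqrt{2d+6W}\le\Psi$. Thus \eqref{eq:goal} holds in this case too, and \eqref{eq:soi} follows.

\emph{Estimation bounds.} Let $f=X\beta^*$ and $\beta=\beta^*$. Then $\Delta(u)=z^2\ge0$, so \eqref{eq:goal} applies. Put $r=\Psi^2/(dh)\ge1$. We claim that $h\le rx_{\bar m}^2$. If $d>p$, this follows from $h<2\le x_{\bar m}^2$. If $d\le p$, then $\bar m\le rdh/32$ gives
\[
\tfrac12x_{\bar m}^2\ge h-\log(h/16)-\log r\ge h/2-\log r,
\]
whence $h\le x_{\bar m}^2(1+\log r)\le rx_{\bar m}^2$. By \eqref{eq:comp} and \eqref{eq:goal},
\[
|u|_1\le\sqrt d\,\Psi+\frac{c+1}2\cdot\frac{\Psi^2}{x_{\bar m}}\le\Big(1+\frac{c+1}2\Big)\frac{\Psi^3}{h\sqrt d},
\]
which implies \eqref{eq:l1}.

The first bound in \eqref{eq:l2} follows by distinguishing whether or not $u$ lies in the cone defining $\theta(s,c_0)$. For the second, we use \cite[Lemma~2.7]{LM}: if $\nn{Xv}\ge\kappa|v|_2$ for all $v\in B_0(k)$, with $k\ge2$, then
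\[
\nn{Xv}^2\ge\kappa^2|v|_2^2-|v|_1^2/(k-1),\qquad v\in\R^p .
\]
Since $c\ge1$, all $2s$-sparse vectors lie in the cone defining $\kappa(s,c)$. We may thus take $k=2s$ and $\kappa=\kappa(s,c)$, and note that $k-1\ge s$.
\end{proof}

\section{Proofs for the cone constant one}

\begin{proof}[Proof of Theorem~\ref{th:end}]
\emph{Duality.} Let $\tau$ be a vector with entries $\pm1$ on $S$ and $0$ elsewhere, such that $\tau^T\beta=|\beta|_1$. Consider the convex program
\[
\text{minimize}\quad\sqrt d\,\nn{Xu}+\tau^Tu\qquad\text{subject to}\quad\tau^Tu+|u_{S^c}|_1\le0 .
\]
A feasible $u$ satisfies $|u_{S^c}|_1\le|u_S|_1$, and hence $-\tau^Tu\le|u_S|_1\le\sqrt d\,\nn{Xu}$. So the optimal value is $0$. The point $u=-\tau$ is strictly feasible. By Slater's theorem there is $\nu\ge0$ such that
\begin{equation}\label{eq:dual}
-(1+\nu)\tau^Tu-\nu|u_{S^c}|_1\le\sqrt d\,\nn{Xu},\qquad u\in\R^p .
\end{equation}
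Taking $u=-\tau_je_j$ with $j\in S$ shows that $1+\nu\le\sqrt d$.

\emph{A good Lasso.} The vectors $\xi'=y'-f$ and $\xi''=y''-f$ are Gaussian and uncorrelated, hence independent. Their noise levels are $\sigma\sqrt{1+\eta}$ and $\sigma\sqrt{1+1/\eta}$. Since $1<(1+\nu)x_d\le\sqrt{2p}$, there is a deterministic $j\in\{1,\dots,K\}$ with
\[
(1+\eta)^j=(1+\nu)x\qquad\text{for some }x\in[x_d,(1+\eta)x_d].
\]
Let $u=\beta^{(j)}-\beta$, and let $R_d$ be given by Corollary~\ref{cor:noise} for $\xi'$. We have $|\beta|_1-|\beta+u|_1\le-\tau^Tu-|u_{S^c}|_1$. By \eqref{eq:sc}, \eqref{eq:id}, \eqref{eq:noise} and \eqref{eq:dual},
\begin{align*}
\Delta(u)+\nn{Xu}^2&\le2\sqrt{1+\eta}\,\Big(R_d\nn{Xu}+x\big[-(1+\nu)\tau^Tu-\nu|u_{S^c}|_1\big]\Big)\\
&\le2\sqrt{1+\eta}\,(R_d+x\sqrt d)\nn{Xu}.
\end{align*}
Therefore
\begin{equation}\label{eq:good}
\nn{X\beta^{(j)}-f}^2\le\nn{X\beta-f}^2+(1+\eta)^3(x_d\sqrt d+R_d)^2 .
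\end{equation}
Here $\E R_d^2\le4d$, and $R_d^2\le4d+6t$ with probability at least $1-e^{-t}$.

\emph{Aggregation.} We recall the argument of \cite{DRZ}. Write $\mu_k=X\beta^{(k)}$ and $\bar\mu=X\bar\beta$. On the simplex, $Q(\pi)$ equals $\frac12\nn{y''-X\beta^\pi}^2$ plus a linear function of $\pi$. Hence $Q(\hat\pi)\le Q(e_j)-\frac12\nn{\bar\mu-\mu_j}^2$. Moreover,
\[
\sum_k\hat\pi_k\nn{\mu_k-\bar\mu}^2+\nn{\bar\mu-\mu_j}^2=\sum_k\hat\pi_k\nn{\mu_k-\mu_j}^2 .
\]
Combining these two facts, we get
\[
\nn{\bar\mu-f}^2-\nn{\mu_j-f}^2\le V,\qquad V=\max_k\Big(2\ip{\xi''}{\mu_k-\mu_j}-\tfrac12\nn{\mu_k-\mu_j}^2\Big).
\]
Let $v=4(1+1/\eta)$. Conditioning on $y'$ and summing over $k$ gives $\E e^{V/v}\le K$. Thus $\E V\le v\log K$, and $V\le v(\log K+t)$ with probability at least $1-e^{-t}$. Together with \eqref{eq:good}, and Minkowski's inequality for the expectation, this proves the theorem.
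\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ds}]
By Theorem~\ref{th:noise} and the union bound, with probability at least $1-e^{-t}$ we have $Z(x_m)\le2m+t$ for all $m\in\cM$. On this event, \eqref{eq:geo} shows that $\beta^*$ satisfies \eqref{eq:ds}. Hence $|\beta^D|_1\le|\beta^*|_1$, which gives $|u_{S^c}|_1\le|u_S|_1$. It follows that
\[
|u|_1\le2\sqrt d\,\nn{Xu},\qquad|u|_2\le\nn{Xu}/\kappa(s,1).
\]
Let $m_*$ be as in the proof of Theorem~\ref{th:main}. Subtracting the constraints of level $m_*$ for $\beta^*$ and $\beta^D$, we write $Xu=z+w$ with $|X^Tz|_\infty/n\le2x_{m_*}$ and $\nn w\le2\sqrt{4d+2t}$. Therefore
\[
\nn{Xu}^2\le2x_{m_*}|u|_1+2\sqrt{4d+2t}\,\nn{Xu}\le\Psi_t\nn{Xu}.\qedhere
\]
\end{proof}

\section{Proofs of the lower bounds}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Write $g=\xi/\sqrt n\sim\mathcal N(0,I)$, $\mu=f/\sqrt n$ and $\hat\mu=X\hat\beta_\lambda/\sqrt n$. The prediction error is $|\hat\mu-\mu|_2^2$.

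(i) Let $n=p$ and $\phi=\sqrt{s/d}$. Let $X/\sqrt n$ be diagonal, with entries $\phi$ on $S$ and $1$ elsewhere. Then $d(S,c)=d$ for all $c$. Choose $\beta^*$ so that $\mu_j=\sqrt{2\log(p/d)}/\phi$ on $S$. The vector $\hat\mu$ is obtained by soft thresholding $\mu+g$, at level $\lambda/\phi$ on $S$ and at level $\lambda$ elsewhere. Fix $\alpha\in(0,1)$ and set $x=\sqrt{2(1-\alpha)\log(p/d)}$.

If $\lambda\ge x$, then $\mu_j-\hat\mu_j\ge x/\phi-|g_j|$ on $S$. Hence $|\hat\mu-\mu|_2\ge x\sqrt d-|g_S|_2$, where $\E|g_S|_2^2\le d$.

If $\lambda<x$, then $|\hat\mu-\mu|_2^2$ is at least the number of $j\notin S$ with $|g_j|>x+1$. For large $p/d$, this binomial variable has mean at least $d(p/d)^{\alpha/2}$. By Chebyshev's inequality, it exceeds $2d\log(p/d)$ with probability tending to one. The claim follows by taking $\alpha$ small.

(ii) Let $p=2k+1$ and $n=k+1$, and index the canonical basis of $\R^n$ by $0,\dots,k$. The first column of $X/\sqrt n$ is $e_0/2$, and the others are $(e_0\pm e_j)/2$, $j=1,\dots,k$. If $|u_{S^c}|_1\le c|u_1|$, then $\nn{Xu}\ge|\sum_ju_j|/2\ge(1-c)|u_1|/2$. This gives the bound on $d(S,c)$.

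Choose $\beta^*$ so that $\mu=ne_0$, and write vectors of $\R^n$ as $v=(v_0,v')$. The symmetric convex hull of the columns of $X/\sqrt n$ is $\{v:\max(|v_0|,|v'|_1)\le1/2\}$. So $\hat\mu$ minimizes
\[
|\mu+g-v|_2^2+4\lambda\max(|v_0|,|v'|_1).
\]
If $|\hat\mu_0|>|\hat\mu'|_1$, the penalty is locally independent of $v'$, and hence $\hat\mu'=g'$. Otherwise, $n\le|\hat\mu_0-n|+|\hat\mu'|_1\le\sqrt n\,|\hat\mu-\mu|_2$. Thus $|\hat\mu-\mu|_2^2\ge\min(|g'|_2^2,n)$ for all $\lambda$. Finally, $|g'|_2^2/p\to1/2$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:slope}]
Let $S=\{1,\dots,s\}$, $N=p-s$ and $\rho=5/\sqrt{sH}$, so that $\gamma^2=1/(1+2\rho^2)\ge1/2$. Let $1_J$ denote the indicator vector of $J$, and put $w(v)=\sum_{j\notin S}v_j$. For $\omega\in\{0,1\}$, define the design by
\[
\frac{Xv}{\gamma\sqrt n}=\Big(v+\frac{\rho\,w(v)}{\sqrt s}1_S,\ \omega\rho\,w(v),\ 0,\dots,0\Big)\in\R^n .
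\]
This matrix is injective and its columns are normalized. For $\omega=0$ we have $\nn{Xv}\ge\gamma(|v|_2-\rho|v|_1)$, which gives the bound on $\theta(k,c_0)$. For $\omega=1$, the inequality
\[
|v_S|_2^2\le2\big|v_S+\rho\,w(v)1_S/\sqrt s\big|_2^2+2\rho^2w(v)^2
\]
gives $\nn{Xv}^2\ge\gamma^2|v|_2^2/2\ge|v|_2^2/4$.

Take $\beta^*=a1_S$ with $a>0$, and let $G=X^TX/n$. The optimality condition for Slope is
\begin{equation}\label{eq:kkt}
Gu=X^T\xi/n-z,
\end{equation}
where $z$ is a subgradient of $|\cdot|_*$ at $\hat\beta^{\rm Sl}$. In particular, $|z|_\infty\le\lambda_1$, and
\[
1_{S^c}^Tz\le\sum_{j=1}^p\lambda_j\le Ap\sqrt{\log(2e)}\le\tfrac32Ap,
\]
by the Cauchy--Schwarz inequality and $\sum_{j\le p}\log(2p/j)\le p\log(2e)$.

Since $G$ is invertible, \eqref{eq:kkt} shows that, for fixed $\xi$, the error $u$ is bounded uniformly in $a$. For large $a$, the coordinates of $\hat\beta^{\rm Sl}$ in $S$ are therefore positive and strictly dominate the others in absolute value. The norm $|\cdot|_*$ is then locally affine in the direction $1_S$, so that $1_S^Tz=\sum_{j\le s}\lambda_j$. By dominated convergence,
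\[
\lim_{a\to\infty}\E[1_S^Tz]=\sum_{j\le s}\lambda_j\ge As\sqrt H .
\]

Now let $v=1_{S^c}-(N\rho/\sqrt s)1_S$. Then $Xv/(\gamma\sqrt n)=(1_{S^c},\omega\rho N,0,\dots,0)$, and hence $v^TGu=\gamma^2(1+\omega\rho^2N)\,w(u)$. Multiply \eqref{eq:kkt} by $v^T$ and take expectations. The noise term vanishes, and we obtain
\[
\gamma^2(1+\omega\rho^2N)\liminf_{a\to\infty}\E w(u)\ge\frac{N\rho}{\sqrt s}As\sqrt H-\frac32Ap=5AN-\frac32Ap\ge Ap .
\]

For $\omega=0$, both $\nn{Xu}^2$ and $|u|_2^2$ are at least $\gamma^2|u_{S^c}|_2^2\ge w(u)^2/(2p)$. Jensen's inequality gives (i). For $\omega=1$, we have $sH\le p$ and thus $1+\rho^2N\le26p/(sH)$. Since $|u|_1\ge w(u)$, this gives (ii).
\end{proof}

\section{Unknown noise level}

\begin{proof}[Proof of Proposition~\ref{prop:sigma}]
Recall that $\sigma=\sqrt n$ under our scaling. Put
\[
\lambda=bx_m,\quad\rho=\frac{4\lambda}{\sqrt n},\quad u=\check\beta-\beta^*,\quad z=\nn{Xu},\quad N=\nn\xi,\quad\check N=\nn{y-X\check\beta},
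\]
and $D=|u_S|_1-|u_{S^c}|_1$. We have $s\le d\le an$ and $m\ge\min(d,p)$, so $\lambda\sqrt d\le b\sqrt{2an}$. Take $a$ small enough that $\rho\sqrt d\le1/2$ and $2\sqrt a\le1/2$.

By \cite[Lemma~1]{LaM}, a $\chi^2_n$ variable lies in $[n-2\sqrt{nt},\,n+2\sqrt{nt}+2t]$ with probability at least $1-2e^{-t}$. Together with Corollary~\ref{cor:noise}, this shows that, with probability at least $1-3e^{-an}$,
\[
|N/\sqrt n-1|\le2\sqrt a,\qquad R_m^2\le10an .
\]
We work on this event. Optimality of $\check\beta$ gives $\check N-N\le\rho D$, and expanding the square gives
\[
z^2=2\ip\xi{Xu}+(\check N-N)(\check N+N).
\]

If $D<0$, the last product is at most $\rho DN\le2\lambda D$. Then \eqref{eq:key} yields $z\le2(\lambda\sqrt d+R_m)$.

If $D\ge0$, then $|u_{S^c}|_1\le|u_S|_1\le\sqrt d\,z$. The product is at most $\rho\sqrt d\,z(2N+z)\le16\lambda\sqrt d\,z+z^2/2$, and \eqref{eq:noise} yields $z\le36\lambda\sqrt d+4R_m$.

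In both cases, $|\check N-N|\le z\le Cb\sqrt{an}$ for an absolute constant $C$. For $a$ small enough we get $|\check N/\sigma-1|\le\epsilon/4$, which implies $\sigma\le\hat\sigma\le(1+\epsilon)\sigma$.
\end{proof}

\end{document}
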